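\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,eucal}
\usepackage{hyperref}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\FM}{\mathfrak{M}}
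\newcommand{\FN}{\mathfrak{N}}
\newcommand{\bk}{\mathbf{H}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf1}
\newcommand{\EN}{\mathbf{IUMFC}^{\mathrm{en}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Duals for enriched multi-fusion categories]{A direct proof of duality for enriched multi-fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zheng's theorem that the symmetric monoidal (4,3)-category of enriched multi-fusion categories has duals. The unit and the counit for an arbitrary bimodule are the usual coevaluation and evaluation of a module category. The proof uses only the basic theory of module categories. In particular, it uses neither the functoriality nor the fully-faithfulness of the Drinfeld center.
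\end{abstract}

\maketitle

\section{Introduction}

A modular tensor category determines the 3-manifold invariants of Witten and Reshetikhin-Turaev \cite{W,RT}. By the cobordism hypothesis \cite{BD,Lu}, any extension of this theory to points must come from a fully dualizable object of some symmetric monoidal higher category. Fusion categories supply such objects \cite{DSS1}, but they account only for those modular tensor categories which are Drinfeld centers. To reach the others, Zheng \cite{Zh} introduced a symmetric monoidal (4,3)-category $\EN$ of enriched multi-fusion categories, in which every unitary modular tensor category defines an object. His main theorem \cite[Theorem 4.1]{Zh} states that $\EN$ has duals.

\smallskip

The difficulty lies with the 1-morphisms. Such a morphism consists of a module category and a multi-fusion category $\CW$, which serves as a wall between two modular tensor categories. The proof in \cite{Zh} starts from the theorem of Kong and Zheng \cite{KZ} that the Drinfeld center is a fully faithful functor, and deduces from it a criterion for the invertibility of bimodules. This criterion is used to show that certain 1-morphisms are equivalences. A general 1-morphism is then factored into such an equivalence and a 1-morphism with trivial wall, to which the duality theorem of \cite{DSS1,AKZ} applies.

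Later work treats related questions inside the Morita 4-category of braided fusion categories. This 4-category has duals \cite{BJS}, and its invertible objects and invertible 1-morphisms are known \cite{BJSS,DHJ}. Freed, Scheimbauer and Teleman \cite{FST} build on \cite{DSS1,BJS,BJSS} to construct a different 3-category with duals, in which the Reshetikhin-Turaev theories become fully local.

\smallskip

In this paper, we prove Zheng's theorem (Theorem \ref{thm:dual}) without the center functor, the Morita 4-category or the reduction to a trivial wall. There are two observations. First, the invertible bimodules that one needs are $\CW$ itself, and their invertibility is an instance of the double centralizer theorem. Secondly, tensoring with one of them merely enlarges the category over which a tensor product is balanced. As a result, the functors underlying the two zigzag composites are the ordinary zigzags of a module category. It is enough for the zigzag composites to be invertible, and this can be tested on the underlying functors, so no zigzag identity has to be checked for the walls.

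The results on module categories that we quote are collected in Theorem \ref{thm:std}. From them we also prove that the class of walls is closed under composition, which \cite{Zh} takes from \cite{KZ}. For objects and 2-morphisms our arguments are essentially those of \cite{Zh}. As in that paper, the coherence data of $\EN$ are taken as part of the setting. We use only the canonical unit, associativity and interchange equivalences of tensor products.

\section{Unitary categories and closed bimodules}

In this section, we fix conventions and prove three propositions about ordinary bimodules.

\smallskip

We abbreviate unitary multi-fusion category to UMFC, indecomposable UMFC to IUMFC, and unitary modular tensor category to UMTC. The category of finite-dimensional Hilbert spaces is denoted by $\bk$. All modules are finite semisimple and unitary. For modules over a UMFC $\CR$, the categories $\Fun_\CR(\CX,\CY)$ and $\CX\boxtimes_\CR\CY$ are unitary, and they are equivalent to the categories defined without reference to the $*$-structures (see \cite{GHR} and \cite[Section 5]{CFH}). We may therefore replace any linear module functor by an isomorphic unitary one, and we do so without comment. Products and actions are written by juxtaposition, and an object $x\boxtimes_\CR y$ is written $x\boxtimes y$.

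The following facts are standard.

\begin{thm} \label{thm:std}
Let $\CX,\CY$ be left modules over a UMFC $\CR$, and put $\CX^\vee=\Fun_\CR(\CX,\CR)$.
\begin{enumerate}
\item Every module functor $\CX\to\CY$ has a left and a right adjoint in the 2-category of left $\CR$-modules.
\item The functor $\CX^\vee\boxtimes_\CR\CY\to\Fun_\CR(\CX,\CY)$, $f\boxtimes y\mapsto f(-)y$, is an equivalence.
\item If $\CR$ is indecomposable and $\CX\ne0$, then $\CX$ is an invertible $\CR$-$\CS$-bimodule, where $\CS=\Fun_\CR(\CX,\CX)^\rev$.
\end{enumerate}
\end{thm}

In $(1)$, the adjoints exist by semisimplicity and are module functors by rigidity \cite[Section 7.12]{EGNO}. In $(2)$, write $\CX,\CY$ as the categories of right modules over algebras $Q,Q'$ in $\CR$ \cite{Os}. Then both sides are the category of $Q$-$Q'$-bimodules \cite{ENO,DSS2}. In $(3)$, the double centralizer theorem \cite[Theorem 7.12.11]{EGNO} gives $\CR\simeq\Fun_{\CS^\rev}(\CX,\CX)$, so $(2)$ provides an inverse on each side.

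\smallskip

We write $c$ for the braiding of a UMTC $\CB$, and $\bar\CB$ for $\CB$ with the braiding $c_{b',b}^{-1}:bb'\to b'b$. All half-braidings are denoted by $e_{z,x}:zx\to xz$.

Given braided functors $\CB\to Z(\CR)$ and $\bar\CB\to Z(\CS)$, the category $\CR\boxtimes_\CB\CS$ is a UMFC under factorwise multiplication. Its universal property has the following meaning for modules. A module over $\CR\boxtimes_\CB\CS$ is a module over $\CR\boxtimes\CS$ together with an isomorphism of module functors between the actions of $b\boxtimes\one$ and $\one\boxtimes b$, natural and monoidal in $b\in\CB$. A module functor or a balanced functor over $\CR\boxtimes_\CB\CS$ is one over $\CR\boxtimes\CS$ which respects these isomorphisms.

A braided functor $\CB\to Z(\CS)$ induces one $\bar\CB\to Z(\CS^\rev)$, with half-braidings $e^{-1}$ and tensor constraint $c_{b,b'}^{-1}:b'b\to bb'$. The other crossing would give an isomorphic functor, by means of the twist of $\CB$.

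Now suppose that $\CB$ maps to both $Z(\CR)$ and $Z(\CS)$. Then a left $\CR\boxtimes_\CB\CS^\rev$-module is an $\CR$-$\CS$-bimodule $\CX$ with natural isomorphisms $e_{b,x}:bx\to xb$ such that
\begin{equation} \label{eq:center}
  e_{b,rxs}=(rx\,e_{b,s})\circ(r\,e_{b,x}\,s)\circ(e_{b,r}\,xs),
  \qquad e_{bb',x}=(e_{b,x}\,b')\circ(b\,e_{b',x}).
\end{equation}
Following \cite{BJS} (see also \cite{La}), we say that $\CX$ is {\em centered} over $\CB$, and we call $e$ a {\em centering}. A bimodule functor is {\em centered} if it commutes with $e$. The tensor product of two centered bimodules is centered by
\begin{equation} \label{eq:center-tensor}
  bx\boxtimes y\simeq xb\boxtimes y\simeq x\boxtimes by\simeq x\boxtimes yb.
\end{equation}
A centering over a Deligne product amounts to a centering over each factor, since the compatibility between the two follows from the naturality of $e$.

The next proposition is known \cite{DSS1,BJS}. Its proof is the usual one for finitely generated projective modules over a ring.

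\begin{prop} \label{prop:ev}
Let $\CX$ be a centered $\CR$-$\CS$-bimodule. Then $\CX^\vee$ is a centered $\CS$-$\CR$-bimodule, and
\begin{align*}
 & u:\CS\to\Fun_\CR(\CX,\CX)\simeq\CX^\vee\boxtimes_\CR\CX, && s\mapsto(x\mapsto xs), \\
 & v:\CX\boxtimes_\CS\CX^\vee\to\CR, && x\boxtimes f\mapsto f(x)
\end{align*}
are centered bimodule functors satisfying
\begin{equation} \label{eq:zigzag}
  (v\boxtimes_\CR\Id)\circ(\Id\boxtimes_\CS u)\simeq\Id_\CX, \qquad
  (\Id\boxtimes_\CR v)\circ(u\boxtimes_\CS\Id)\simeq\Id_{\CX^\vee}.
\end{equation}
If $\CX$ is invertible, then $u$ and $v$ are equivalences.
\end{prop}

\begin{proof}
For $\CY=\CR$ or $\CY=\CX$, the category $\Fun_\CR(\CX,\CY)$ is a bimodule through the right actions on $\CX$ and $\CY$. It is centered by
\begin{equation} \label{eq:center-fun}
  (bf)(x)=f(xb)\simeq f(bx)\simeq bf(x)\simeq f(x)b=(fb)(x).
\end{equation}
The equivalence of Theorem \ref{thm:std}(2) carries \eqref{eq:center-tensor} to \eqref{eq:center-fun}, by the first equation of \eqref{eq:center}. The functor $v$ is centered because the first step of \eqref{eq:center-tensor} cancels the first step of \eqref{eq:center-fun}. For $u$ it suffices to look at the object $\one$, and \eqref{eq:center-fun} is the identity for $f=u(\one)=\Id_\CX$.

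Identify $\CX^\vee\boxtimes_\CR\CX$ with $\Fun_\CR(\CX,\CX)$. Then $v\boxtimes_\CR\Id$ becomes $x\boxtimes g\mapsto g(x)$, and $\Id\boxtimes_\CR v$ becomes $g\boxtimes f\mapsto f\circ g$. Setting $g=\Id_\CX$ gives \eqref{eq:zigzag}. Finally, in any 2-category, an adjunction between 1-morphisms one of which is invertible has invertible unit and counit.
\end{proof}

Let $\CA,\CB$ be UMTC's. A {\em closed multi-fusion $\CA$-$\CB$-bimodule}, or a {\em wall} for short, is a UMFC $\CW$ with a braided equivalence $\bar\CA\boxtimes\CB\simeq Z(\CW)$. A wall is indecomposable because the unit of its center is simple. Since $\CA$ and $\CB$ are nondegenerate, each of them is the centralizer of the other in $Z(\CW)$.

The category $\CA$ is itself an $\CA$-$\CA$-wall \cite{Mu}. If $\CW$ is an $\CA$-$\CB$-wall, then $\CW^\rev$ is a $\CB$-$\CA$-wall. For the latter we use the tensor constraints $c_{a,a'}^{-1}=e_{a',a}$ on $\CA$ and $c_{b,b'}^{-1}=e_{b,b'}^{-1}$ on $\CB$, where $e$ refers to $Z(\CW)$.

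The following statement is \cite[Theorem 3.3.6]{KZ}. We prove it in the way one computes the center of a tensor product of algebras, one factor at a time.

\begin{prop} \label{prop:closed}
If $\CW$ is an $\CA$-$\CB$-wall and $\CV$ is a $\CB$-$\CE$-wall, then $\CT=\CW\boxtimes_\CB\CV$ is an $\CA$-$\CE$-wall.
\end{prop}

\begin{proof}
Put $\CR=\CW\boxtimes\CW^\rev$. The category $Z_\CW(\CT)=\Fun_\CR(\CW,\CT)$ consists of the objects of $\CT$ equipped with a half-braiding against the objects $w\boxtimes\one$. Two applications of Theorem \ref{thm:std}(2) give
$$
  Z_\CW(\CT)\simeq\Fun_\CR(\CW,\CR)\boxtimes_\CR\CW\boxtimes_\CB\CV
  \simeq Z(\CW)\boxtimes_\CB\CV\simeq\bar\CA\boxtimes\CV.
$$
Thus every object of $Z_\CW(\CT)$ has the form $\bigoplus_a a\boxtimes x_a$, where $a$ runs over the simple objects of $\CA$, $x_a\in\CV$, and the half-braiding comes from $e_{a,w}$. A morphism between two such objects is a family of morphisms $x_a\to x'_a$ in $\CV$.

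Let $t\in Z(\CT)$ and write it in this form. For $y\in\CV$, the naturality of $e_{t,-}$ with respect to $(w\boxtimes\one)(\one\boxtimes y)\simeq(\one\boxtimes y)(w\boxtimes\one)$ says that $e_{t,\one\boxtimes y}$ is a morphism of $Z_\CW(\CT)$. It is therefore given by unique isomorphisms $x_ay\to yx_a$, and these make $x_a$ an object of $Z(\CV)$. Since $a$ centralizes $\CB$, the naturality with respect to $b\boxtimes\one\simeq\one\boxtimes b$ says that $e_{x_a,b}\circ e_{b,x_a}=\Id$. Hence $x_a\in\CE$, and the canonical functor $\bar\CA\boxtimes\CE\to Z(\CT)$ is essentially surjective. It is fully faithful because a family $x_a\to x'_a$ defines a morphism of $Z(\CT)$ exactly when its members are morphisms of $Z(\CV)$.
\end{proof}

\begin{defn}
A bimodule between two $\CA$-$\CB$-walls is {\em admissible} if it is invertible and is equipped with a centering over $\bar\CA\boxtimes\CB$.
\end{defn}

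Admissible bimodules are closed under composition by \eqref{eq:center-tensor}, and under $\CF\mapsto\CF^\vee$ by Proposition \ref{prop:ev}. They are also closed under $\boxtimes_\CB$. Indeed, $\CF\boxtimes_\CB\CG$ inherits the two outer centerings, and the interchange law for tensor products shows that $\CF^\vee\boxtimes_\CB\CG^\vee$ is its inverse.

The next statement appears in \cite[Corollary 2.6]{Zh} as a consequence of \cite{KZ}. We obtain it instead by computing a commutant. This commutant is the relative center studied by Laugwitz \cite{La}.

\begin{prop} \label{prop:wall}
Let $\CW$ be an $\CA$-$\CB$-wall, and put $\CK=\CW\boxtimes_\CB\CW^\rev$, $\CL=\CW^\rev\boxtimes_\CA\CW$. Let an object $w\boxtimes w'$ of either category act on $\CW$ by $x\mapsto wxw'$.
\begin{enumerate}
\item With $\CA$ acting by right multiplication, $\CW$ is an admissible $\CK$-$\CA$-bimodule $\CW_\varepsilon$. Its centering is $e_{a,x}$ for $a\boxtimes\one$, and $\Id_{xa}$ for $\one\boxtimes a$.
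\item With $\CB$ acting by left multiplication, $\CW$ is an admissible $\CB$-$\CL$-bimodule $\CW_\eta$. Its centering is $\Id_{bx}$ for $b\boxtimes\one$, and $e_{b,x}$ for $\one\boxtimes b$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ As a left $\CK$-module, $\CW$ is the regular bimodule centered by $e_{b,x}$. Its bimodule endofunctors are the functors $x\mapsto xz$ with $z\in Z(\CW)$. Such a functor is centered if and only if $e_{b,z}=e_{z,b}^{-1}$ for all $b\in\CB$, that is, if and only if $z\in\CA$. So right multiplication is a monoidal equivalence $\CA\simeq\Fun_\CK(\CW,\CW)^\rev$. By Proposition \ref{prop:closed}, $\CK$ is indecomposable. Hence $\CW_\varepsilon$ is invertible by Theorem \ref{thm:std}(3).

We verify \eqref{eq:center}, noting that the bimodule constraint $wxaw'\to wxw'a$ is $e_{a,w'}$. For $a\boxtimes\one$, the equations say that $e_{a,-}$ is a half-braiding and is multiplicative in $a$. For $\one\boxtimes a$, the compatibility with the left action reads $e_{a,w'}\circ e_{a,w'}^{-1}=\Id$, and that with the right action reads $c_{a,a'}\circ e_{a',a}=\Id$. The two sides of the multiplicativity equation are both $e_{a',a}:xa'a\to xaa'$.

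$(2)$ This is the mirror image of $(1)$. The actions of $a\boxtimes\one$ and $\one\boxtimes a$ are identified by $e_{a,x}$. The $\CL$-module endofunctors are the functors $x\mapsto zx$ with $z$ in the centralizer $\CB$ of $\CA$, and $\CL$ is indecomposable.
\end{proof}

\section{Bimodules over enriched IUMFC's}

In this section, we recall the definitions of \cite[Section 3]{Zh}. We then study bimodule functors through their underlying functors, and compute the effect of tensoring with $\CW_\varepsilon$ and $\CW_\eta$.

\begin{defn}
An {\em enriched IUMFC} $\FC=(\CC_1,\CC_2)$ consists of an IUMFC $\CC_1$, a UMTC $\CC_2$ and a fully faithful braided functor $\CC_2\to Z(\CC_1)$. We put $\FC^\rev=(\CC_1^\rev,\bar\CC_2)$ and $\bk=(\bk,\bk)$. Deligne products are taken componentwise.
\end{defn}

\begin{defn} \label{defn:bimod}
A {\em $\FC$-$\FD$-bimodule} $\FM=(\CM_0,\CM_1)$ consists of a $\CC_2$-$\CD_2$-wall $\CM_1$ and a left module $\CM_0$ over $\CC_1\boxtimes_{\CC_2}\CM_1\boxtimes_{\CD_2}\CD_1^\rev$. Its tensor product with a $\FD$-$\FE$-bimodule $\FN$ is
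$$\FM\boxtimes_\FD\FN=(\CM_0\boxtimes_{\CD_1}\CN_0,\ \CM_1\boxtimes_{\CD_2}\CN_1).$$
The second component is a wall by Proposition \ref{prop:closed}. The identity $\FC$-$\FC$-bimodule is $(\CC_1,\CC_2)$, again denoted by $\FC$.
\end{defn}

\begin{defn}
A {\em bimodule functor} $\FF=(F,\CF):\FM\to\FN$ consists of an admissible $\CM_1$-$\CN_1$-bimodule $\CF$ and a functor
$$F:\CM_0\to\CF\boxtimes_{\CN_1}\CN_0$$
of left $\CC_1\boxtimes_{\CC_2}\CM_1\boxtimes_{\CD_2}\CD_1^\rev$-modules. We call $F$ the {\em underlying functor}. Composition and tensor product are given, whenever they make sense, by
\begin{align}
  \FG\circ\FF &= \big((\Id_\CF\boxtimes_{\CN_1}G)\circ F,\ \CF\boxtimes_{\CN_1}\CG\big), \label{eq:comp} \\
  \FF\boxtimes_\FD\FG &= (F\boxtimes_{\CD_1}G,\ \CF\boxtimes_{\CD_2}\CG). \label{eq:tensor}
\end{align}
A {\em natural transformation} $\FF\to\FG$ consists of a centered bimodule equivalence $\xi':\CF\to\CG$ and a module transformation $(\xi'\boxtimes\Id)\circ F\to G$. A {\em modification} is an isomorphism between the first components which intertwines the second.
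\end{defn}

\begin{rem}
In \cite{Zh}, the condition on the invertible bimodule $\CF$ is phrased as an equivalence $\Fun_{\CM_1|\CN_1}(\CF,\CF)\simeq\bar\CC_2\boxtimes\CD_2$ of multi-fusion $Z(\CM_1)$-$Z(\CN_1)$-bimodules. By invertibility, the left and the right actions give two equivalences from $\bar\CC_2\boxtimes\CD_2$ onto this functor category. The condition asks for a monoidal isomorphism between them, which is precisely a centering. We keep the centering as part of the data because it defines the module structure on $\CF\boxtimes_{\CN_1}\CN_0$, through $zf\boxtimes n\simeq fz\boxtimes n\simeq f\boxtimes zn$.
\end{rem}

We need \eqref{eq:tensor} only when one factor is an identity. If $\CG$ is an admissible bimodule with right wall $\CV$, then $\CM_1\boxtimes_{\CD_2}\CG$ is the right module induced from $\CG$ along $\CV\to\CM_1\boxtimes_{\CD_2}\CV$. Hence $g\boxtimes t\mapsto(\one\boxtimes g)\boxtimes t$ is an equivalence
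\begin{equation} \label{eq:whisker}
  \CG\boxtimes_\CV\CT\simeq(\CM_1\boxtimes_{\CD_2}\CG)\boxtimes_{\CM_1\boxtimes_{\CD_2}\CV}\CT,
\end{equation}
natural in the left module $\CT$. The same holds with the identity factor on the other side.

The next proposition is a form of the arguments in \cite[Proposition 3.14 and Theorem 4.1]{Zh}.

\begin{prop} \label{prop:fun}
Every bimodule functor $\FF=(F,\CF):\FM\to\FN$ has a left and a right adjoint. If $F$ is an equivalence of categories, then $\FF$ is an equivalence.
\end{prop}

\begin{proof}
Factor $\FF$ as
$$\FM\xrightarrow{(F,\CM_1)}(\CF\boxtimes_{\CN_1}\CN_0,\CM_1)\xrightarrow{(\Id,\CF)}\FN.$$
Let $u,v$ be the equivalences that Proposition \ref{prop:ev} attaches to $\CF$. The second arrow has the inverse $(u\boxtimes\Id_{\CN_0},\CF^\vee)$. Indeed, one composite is identified with the identity by $u$, and the other by $v$ and \eqref{eq:zigzag}.

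Bimodule functors with second component $\CM_1$ compose as ordinary module functors, and module transformations define natural transformations between them. So the first arrow has both adjoints by Theorem \ref{thm:std}(1). If $F$ is an equivalence of categories, then the units and counits are invertible, and the first arrow is an equivalence as well.
\end{proof}

The two equivalences below extend those called $\alpha$ and $\beta$ in \cite[Proposition 3.16]{Zh}. What matters for us is that the second holds for arbitrary modules and is natural in them. See Figure \ref{fig:cap}.

\begin{figure}[h]
\begin{tikzpicture}[scale=.3,line width=1pt]
\fill[lightgray] (0,0) rectangle (14,8);
\draw (0,0) -- (14,0);
\draw (3,0) -- (7,5) -- (11,0);
\draw (3,0) node{$\bullet$} node[below]{$\CY$};
\draw (11,0) node{$\bullet$} node[below]{$\CX$};
\draw (7,0) node[below]{$\CR$};
\draw (7,5) node{$\bullet$} node[above]{$\CW_\eta$};
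\draw (7,1.8) node{$\CA$};
\draw (3.7,2.8) node{$\CW$};
\draw (10.3,2.8) node{$\CW$};
\draw (1.8,6) node{$\CB$};
\draw (16.5,4) node{$\simeq$};
\fill[lightgray] (19,0) rectangle (33,8);
\draw (19,0) -- (33,0);
\draw (22,0) node{$\bullet$} node[below]{$\CY$};
\draw (30,0) node{$\bullet$} node[below]{$\CX$};
\draw (26,0) node[below]{$\CP$};
\draw (26,4) node{$\CB$};
\end{tikzpicture}
\caption{Joining the two walls by $\CW_\eta$ turns a tensor product over $\CR$ into a tensor product over $\CP=\CR\boxtimes_\CA\CW$.}
\label{fig:cap}
\end{figure}

\begin{prop} \label{prop:cap}
Let $(\CR,\CA)$ be an enriched IUMFC and $\CW$ an $\CA$-$\CB$-wall. Put $\CP=\CR\boxtimes_\CA\CW$, and keep the notation of Proposition \ref{prop:wall}.
\begin{enumerate}
\item Multiplication in $\CP$ defines an equivalence $\CW_\varepsilon\boxtimes_\CA\CR\simeq\CP$ of left modules over $\CR\boxtimes_\CA\CK\boxtimes_\CA\CR^\rev=\CP\boxtimes_\CB\CP^\rev$.
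\item For a right $\CP$-module $\CY$ and a left $\CP$-module $\CX$, there is an equivalence
$$\CY\boxtimes_\CP\CX\simeq\CW_\eta\boxtimes_\CL(\CY\boxtimes_\CR\CX), \qquad y\boxtimes x\mapsto\one\boxtimes y\boxtimes x,$$
natural in $\CY$ and $\CX$. If $\CY$ and $\CX$ are bimodules centered over $\CB$, it is a centered bimodule equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ We regard $r\in\CR$ and $w\in\CW$ as objects of $\CP$. They commute through an isomorphism $rw\simeq wr$, which is $e_{a,w}$ when $r=a$ and $e_{a,r}^{-1}$ when $w=a$. So the $\CA$-balanced functor $(w,r)\mapsto wr$ is the universal one $(r,w)\mapsto r\boxtimes w$ with its arguments exchanged, and it induces an equivalence. Using $rw\simeq wr$, this equivalence intertwines the left and right multiplications by $\CR$ and by $\CW$.

It remains to compare the three identifications of actions on the source, one for $\CB$ and two for $\CA$. The one for $\CB$ is $e_{b,w}$, as it is on $\CP$. By Proposition \ref{prop:wall}(1), the two for $\CA$ are
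$$aw\boxtimes r\xrightarrow{e_{a,w}}wa\boxtimes r\simeq w\boxtimes ar, \qquad
  wa\boxtimes r\simeq w\boxtimes ar\xrightarrow{e_{a,r}}w\boxtimes ra.$$
Their images $awr\simeq war$ and $war\simeq wra$ are the commutation isomorphisms that we used to intertwine the left $\CR$-action and the right $\CW$-action, respectively. So these two identifications are respected as well.

$(2)$ For $t\in\CT=\CY\boxtimes_\CR\CX$, write $tw$ and $wt$ for the actions of $w\boxtimes\one$ and $\one\boxtimes w\in\CL$. Thus $(y\boxtimes x)w=yw\boxtimes x$ and $w(y\boxtimes x)=y\boxtimes wx$, and the identification $\sigma_{a,t}:ta\simeq at$ is the balancing over $\CR$.

Consider a functor $\Phi$ on $\CW\times\CT$ which is balanced over $\CW^\rev\boxtimes\CW$. The balancing over the factor $\CW$ identifies $\Phi(w,t)$ with $G(wt)$, where $G=\Phi(\one,-)$. The balancing over $\CW^\rev$ then amounts to natural isomorphisms
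$$\tau_{w,t}:G(tw)\simeq G(wt)$$
which are multiplicative in $w$. Moreover, $\Phi$ is balanced over $\CL$ if and only if
$$\tau_{a,wt}=G\big((e_{a,w}^{-1}\,t)\circ(w\,\sigma_{a,t})\big)$$
for all $a,w,t$. The right side is $G(\sigma_{a,wt})$, so the condition is $\tau_{a,-}=G(\sigma_{a,-})$. Such a pair $(G,\tau)$ is a functor on $\CY\times\CX$ with commuting balancings over $\CR$ and $\CW$ which agree on $\CA$. In other words, it is a $\CP$-balanced functor. Natural transformations correspond in the same way. The two categories in $(2)$ therefore have the same universal property. This gives the equivalence, its naturality, and its compatibility with outer actions.

Both centerings of $\CW_\eta$ are identities at the object $\one$. So the centering at $\one\boxtimes y\boxtimes x$ is the composite of $e_{b,y}$, $\tau_{b,y\boxtimes x}$ and $e_{b,x}$, which is \eqref{eq:center-tensor}.
\end{proof}

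\section{Duals in the (4,3)-category}

The symmetric monoidal (4,3)-category $\EN$ of \cite{Zh} has the enriched IUMFC's as objects and the $\FC$-$\FD$-bimodules as morphisms $\FC\leftarrow\FD$. Its higher cells are bimodule functors, natural transformations and modifications, and its monoidal structure is the Deligne product. To have duals means that all objects are dualizable and that all morphisms and 2-morphisms have left and right adjoints.

\begin{thm} \label{thm:dual}
$\EN$ has duals.
\end{thm}

\begin{proof}
$(1)$ {\em Objects.} In Definition \ref{defn:bimod}, the category $\CM_0$ carries commuting actions of $\CM_1$, $\CC_1$ and $\CD_1^\rev$, in which the two actions of $\CC_2$ are identified, and so are those of $\CD_2$. These data do not distinguish a Deligne factor $\FD$ on the right from a factor $\FD^\rev$ on the left, and neither does the tensor product over such a factor. So the identity bimodule $\FC$ can be read as a morphism $\bk\leftarrow\FC^\rev\boxtimes\FC$, as a morphism $\FC\boxtimes\FC^\rev\leftarrow\bk$, or as the identity of $\FC^\rev$. Take the first two as counit and unit. Each zigzag composite consists of four copies of the identity bimodule, joined in a chain along three factors. It is therefore $\FC\boxtimes_\FC\FC\boxtimes_\FC\FC\boxtimes_\FC\FC\simeq\FC$, read as the identity of $\FC$ or of $\FC^\rev$. Thus $\FC^\rev$ is dual to $\FC$.

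\smallskip

$(2)$ {\em Morphisms.} Let $\FM=(\CX,\CW)$ be a $\FC$-$\FD$-bimodule and put $\CP=\CC_1\boxtimes_{\CC_2}\CW$. Then $\CX$ is a $\CP$-$\CD_1$-bimodule centered over $\CD_2$. Let $\CX^\vee=\Fun_\CP(\CX,\CP)$, $u$ and $v$ be given by Proposition \ref{prop:ev}. As $\CX^\vee$ is a left module over
$$\CD_1\boxtimes_{\CD_2}\CP^\rev=\CD_1\boxtimes_{\CD_2}\CW^\rev\boxtimes_{\CC_2}\CC_1^\rev,$$
the pair $\FM^\vee=(\CX^\vee,\CW^\rev)$ is a $\FD$-$\FC$-bimodule. By Propositions \ref{prop:wall} and \ref{prop:cap}, the functors
\begin{gather*}
  \CD_1\xrightarrow{u}\CX^\vee\boxtimes_\CP\CX\simeq\CW_\eta\boxtimes_\CL(\CX^\vee\boxtimes_{\CC_1}\CX), \\
  \CX\boxtimes_{\CD_1}\CX^\vee\xrightarrow{v}\CP\simeq\CW_\varepsilon\boxtimes_{\CC_2}\CC_1
\end{gather*}
define bimodule functors
$$\eta=(u,\CW_\eta):\FD\to\FM^\vee\boxtimes_\FC\FM, \qquad
  \varepsilon=(v,\CW_\varepsilon):\FM\boxtimes_\FD\FM^\vee\to\FC.$$

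Consider the zigzag composites
$$\alpha=(\varepsilon\boxtimes_\FC\Id_\FM)\circ(\Id_\FM\boxtimes_\FD\eta), \qquad
  \beta=(\Id_{\FM^\vee}\boxtimes_\FC\varepsilon)\circ(\eta\boxtimes_\FD\Id_{\FM^\vee}).$$
By \eqref{eq:comp}--\eqref{eq:whisker}, the underlying functor of $\alpha$ is, up to an equivalence of its target,
$$\CX\xrightarrow{\Id\boxtimes u}
  \CW_\eta\boxtimes_\CL\big((\CX\boxtimes_{\CD_1}\CX^\vee)\boxtimes_{\CC_1}\CX\big)
  \xrightarrow{\Id\boxtimes v\boxtimes\Id}
  \CW_\eta\boxtimes_\CL(\CP\boxtimes_{\CC_1}\CX).$$
The naturality in Proposition \ref{prop:cap}(2), applied to $v$ as a right $\CP$-module functor, identifies this with
$$\CX\xrightarrow{\Id\boxtimes u}\CX\boxtimes_{\CD_1}\CX^\vee\boxtimes_\CP\CX\xrightarrow{v\boxtimes\Id}\CP\boxtimes_\CP\CX.$$
The same naturality, applied to $v$ as a left $\CP$-module functor, identifies the underlying functor of $\beta$ with
$$\CX^\vee\xrightarrow{u\boxtimes\Id}\CX^\vee\boxtimes_\CP\CX\boxtimes_{\CD_1}\CX^\vee\xrightarrow{\Id\boxtimes v}\CX^\vee\boxtimes_\CP\CP.$$
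Both functors are equivalences by \eqref{eq:zigzag}. Hence $\alpha$ and $\beta$ are equivalences by Proposition \ref{prop:fun}.

We finish with two familiar formal arguments. Write $f=\FM$ and $g=\FM^\vee$, denote their composites by juxtaposition, and take 2-morphisms up to equivalence. For morphisms $h,k$, we have maps
$$\psi\mapsto(\varepsilon k)\circ(f\psi), \qquad \phi\mapsto(g\phi)\circ(\eta h)$$
between the 2-morphisms $\psi:h\to gk$ and the 2-morphisms $\phi:fh\to k$. Their composites are the bijections $\phi\mapsto\phi\circ(\alpha h)$ and $\psi\mapsto(\beta k)\circ\psi$. So the first map is bijective for all $h,k$. This means that $g$ is right adjoint to $f$ with counit $\varepsilon$, the unit $\eta'$ being the preimage of $\Id_f$.

By Proposition \ref{prop:fun}, $\varepsilon$ and $\eta'$ have right adjoints $\varepsilon^R:\Id\to fg$ and $(\eta')^R:gf\to\Id$. Taking right adjoints in the two zigzag identities shows that these are the unit and the counit which make $g$ left adjoint to $f$ (compare \cite[Remark 3.4.22]{Lu}).

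\smallskip

$(3)$ {\em 2-morphisms.} These have both adjoints by Proposition \ref{prop:fun}.
\end{proof}

\begin{rem}
The internal hom $x\mapsto[x,-]_\CP$ identifies the bimodule $\CX^\op$ with $\CX^\vee$. In this way one recovers the description $(\CM_0^\op,\CM_1^\rev)$ of the dual of $\FM$ given in \cite{Zh}.
\end{rem}

\begin{rem}
Together with the cobordism hypothesis, Theorem \ref{thm:dual} assigns a framed extended 3D TQFT to every enriched IUMFC. The conjectures of \cite{Zh} on its relation to the Reshetikhin-Turaev theory and on $SO(3)$-fixed points are separate from the theorem, and we do not address them. See \cite{FST} for fully local Reshetikhin-Turaev theories and their tangential structures.
\end{rem}

\begin{thebibliography}{BJSS}

\bibitem[AKZ]{AKZ} Y. Ai, L. Kong, H. Zheng, {\em Topological orders and factorization homology}, arXiv:1607.08422.

\bibitem[BD]{BD} J. Baez, J. Dolan, {\em Higher-dimensional algebra and topological quantum field theory}, J. Math. Phys. 36 (1995).

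\bibitem[BJS]{BJS} A. Brochier, D. Jordan, N. Snyder, {\em On dualizability of braided tensor categories}, Compos. Math. 157 (2021), arXiv:1804.07538.

\bibitem[BJSS]{BJSS} A. Brochier, D. Jordan, P. Safronov, N. Snyder, {\em Invertible braided tensor categories}, Algebr. Geom. Topol. 21 (2021), arXiv:2003.13812.

\bibitem[CFH]{CFH} Q. Chen, G. Ferrer, B. Hungar, D. Penneys, S. Sanford, {\em Manifestly unitary higher Hilbert spaces}, arXiv:2410.05120.

\bibitem[DHJ]{DHJ} T. D\'ecoppet, P. Huston, T. Johnson-Freyd, D. Nikshych, D. Penneys, J. Plavnik, D. Reutter, M. Yu, {\em The classification of fusion 2-categories}, arXiv:2411.05907.

\bibitem[DSS1]{DSS1} C. Douglas, C. Schommer-Pries, N. Snyder, {\em Dualizable tensor categories}, Mem. Amer. Math. Soc. 268 (2020), arXiv:1312.7188.

\bibitem[DSS2]{DSS2} C. Douglas, C. Schommer-Pries, N. Snyder, {\em The balanced tensor product of module categories}, Kyoto J. Math. 59 (2019).

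\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, {\em Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, {\em Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[FST]{FST} D. Freed, C. Scheimbauer, C. Teleman, {\em Fully local Reshetikhin-Turaev theories}, arXiv:2601.05518.

\bibitem[GHR]{GHR} C. Galindo, S.-M. Hong, E. Rowell, {\em Generalized and quasi-localizations of braid group representations}, Int. Math. Res. Not. (2013).

\bibitem[KZ]{KZ} L. Kong, H. Zheng, {\em The center functor is fully faithful}, Adv. Math. 339 (2018), arXiv:1507.00503.

\bibitem[La]{La} R. Laugwitz, {\em The relative monoidal center and tensor products of monoidal categories}, arXiv:1803.04403.

\bibitem[Lu]{Lu} J. Lurie, {\em On the classification of topological field theories}, Current Developments in Mathematics 2008, Int. Press, 2009.

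\bibitem[Mu]{Mu} M. M\"uger, {\em From subfactors to categories and topology II}, J. Pure Appl. Algebra 180 (2003).

\bibitem[Os]{Os} V. Ostrik, {\em Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003).

\bibitem[RT]{RT} N. Reshetikhin, V. Turaev, {\em Invariants of 3-manifolds via link polynomials and quantum groups}, Invent. Math. 103 (1991).

\bibitem[W]{W} E. Witten, {\em Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989).

\bibitem[Zh]{Zh} H. Zheng, {\em Extended TQFT arising from enriched multi-fusion categories}, arXiv:1704.05956.

\end{thebibliography}

\end{document}
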